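\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithm}[theorem]{Algorithm}
\newtheorem{problem}[theorem]{Problem}

\def\CP{{\cal P}}
\def\CE{{\cal E}}
\def\CL{{\cal L}}
\def\MZ{{\mathbb{Z}}}
\def\MN{{\mathbb{N}}}
\def\PT{{\mathsf{P}}}
\def\BPP{{\mathsf{BPP}}}
\def\coRP{{\mathsf{coRP}}}
\def\Pos{{\mathrm{PosSLP}}}
\def\Equ{{\mathrm{EquSLP}}}
\def\Div{{\mathrm{Div2SLP}}}
\newcommand{\gp}[1]{{\langle #1 \rangle}}

\title{Power Circuits in Linear Time, and\\ Exponential Algebra with Multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Myasnikov, Ushakov and Won reduced power circuits in cubic time, deduced that the quantifier-free theory of the integers with $+$, $-$, $x2^y$ and $\le$ is decidable in polynomial time, and asked what happens when multiplication is added. The reduction time was later lowered to quadratic in the number of vertices. We compute the normal form of a power circuit in expected time linear in its number of vertices and edges, which is optimal. We then determine the cost of multiplication. Comparing integers given by circuits with $+$, $-$, $\cdot$ and arbitrarily nested $2^y$ is complete for $\PT^{\Pos}$. Thus it takes polynomial time if and only if the same problem without exponentiation does. Equality of such integers, and the equational theory of $\gp{\MN;+,\cdot,2^y,0,1}$, are decidable in randomized polynomial time.
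\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the time needed to compare integers described by short circuits with exponentiation. For power circuits we obtain the optimal running time. For circuits that may also multiply we identify the complexity class.

\subsection{Motivation}

Power circuits were introduced by Myasnikov, Ushakov and Won \cite{MUW} to compute with towers of exponents. They underlie the polynomial time solutions of the word problem in the Baumslag group \cite{MUW2} and in Higman's group \cite{DLU}. The central procedure is \emph{reduction}, which rewrites a circuit so that its sign can be read off. Theorem 5.1 of \cite{MUW} reduces a circuit with vertex set $V$ in time $O(|V|^3)$. This puts the quantifier-free theory of $\gp{\MZ;+,-,x2^y,x2^{-y},\le}$ in $\PT$.

Diekert, Laun and Ushakov \cite{DLU} improved the time to $O(|V|^2)$, and Laun \cite{Laun} treated other bases. Mattes and Wei{\ss} \cite{MW} gave parallel algorithms and proved that comparison is $\PT$-complete. We know of no faster sequential algorithm. The quadratic bound matches the input size only for dense graphs, whereas the circuit of a term in $+$, $-$, $2^y$ has linearly many edges.

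Multiplication is a more serious matter. A product of power circuits may need an exponentially large power circuit \cite[Section 9.2]{MUW}, so multiplying out takes exponential time. Whether the polynomial bound survives multiplication is left open in \cite[Section 1.4]{MUW}. Problem 10.2 there asks about the quantifier-free and equational theories of the high school arithmetic $\gp{\MN_{>0};+,\cdot,x^y,1}$. Hitarth, Mansutti and Shabadi \cite{HMS} compute signs in polynomial time when multiplication by rational \emph{constants} is allowed. Li and Wu \cite{LW} study identity testing for circuits with multiplication and $e^y$ in which exponentials are not nested.

\subsection{Algorithmic problems for algebraic circuits}

A \emph{circuit} is a sequence of gates, each of which is a constant or an operation applied to earlier gates. A term is a circuit in which no gate is used twice. We consider the structures
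$$\MN_{\exp}=\gp{\MN;+,\cdot,2^y,0,1},\qquad \MZ_{\exp}=\gp{\MZ;+,-,\cdot,2^y,\le,0,1},$$
$$\MZ_\CL=\gp{\MZ;+,-,\cdot,x2^y,x2^{-y},\le,0,1}.$$
Here $0\in\MN$, and an operation is \emph{defined} when its result is an integer. A circuit or sentence is defined if all its gates are. The \emph{quantifier-free theory} is the set of quantifier-free sentences that are defined and true. Unless we say otherwise, the terms of a sentence are given by circuits, so our upper bounds also hold for ordinary terms. Binary constants are allowed, since they expand to terms of linear size.

A \emph{straight-line program} is a circuit in $+,-,\cdot,0,1$. Given one with value $U$, the problem $\Pos$ asks whether $U>0$, the problem $\Equ$ asks whether $U=0$, and $\Div$ asks whether $2^m$ divides $U$, for $m$ given in binary. None of them is known to be in $\PT$. The problem $\Equ$ is equivalent to polynomial identity testing and lies in $\coRP$. The class $\PT^{\Pos}$ is the Boolean part of constant-free polynomial time over the reals, and lies in the counting hierarchy. For these facts see \cite{ABKM}; a recent preprint \cite{Mei} places $\Pos$ in $\BPP^{\mathsf{PP}}$. The problem $\Div$ is also in the counting hierarchy \cite{BDJ}.

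\subsection{Our results}

First, we compute the normal form of a power circuit with $|V|$ vertices and $|E|$ edges in expected time $O(|V|+|E|)$ (Theorem \ref{th:reduction}). The output is always correct. Without randomness the time is linear up to a $\log\log$ factor, and it is also $O(|E|+|V|^{1+\varepsilon})$ for any fixed $\varepsilon>0$.

Second, we answer the question about multiplication for circuits (Theorem \ref{th:mult}). \emph{The quantifier-free theory of $\MZ_{\exp}$ is complete for $\PT^{\Pos}$ under many-one reductions.} It is therefore in the counting hierarchy, and it is in $\PT$ if and only if $\Pos$ is. For the full structure $\MZ_\CL$, the theory is equivalent to $\Pos$ and $\Div$ taken together. The reason is that all exponents in a circuit can be replaced by numbers with polynomially many digits without changing the sign of any gate, and that these numbers can be found with a $\Pos$ oracle.

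Third, no oracle is needed for equality (Theorem \ref{th:equality}). Equality of defined circuits can be tested in randomized polynomial time. The quantifier-free theory of $\MN_{\exp}$ is in $\BPP$, and its equational theory is in $\coRP$. This gives a randomized positive answer to both parts of \cite[Problem 10.2]{MUW} when the base of exponentiation is $2$.

We do not obtain deterministic linear time and we do not treat general powers $x^y$. When inequalities are written with ordinary terms, our upper and lower bounds do not match.

Several ideas are borrowed. Spare doubles of vertices are already kept in \cite{DLU}. Cutting a sparse sum at large gaps is standard; see \cite{CKS} and, in the present setting, \cite{HMS}. Short vectors with prescribed signs come from Frank and Tardos \cite{FT}, whose algorithm is known to need only additions and comparisons (see \cite{FPS}). What we add to it is a version for affine forms at integer points, and a recursion over nested exponents in which the lengths do not grow.

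\subsection{Outline}

Section \ref{se:sums} contains the facts on binary sums that we need. Section \ref{se:reduction} gives the linear time reduction and is not used later. In Section \ref{se:small} we replace an unknown integer vector by a short one, and in Section \ref{se:mult} we apply this to circuits with multiplication. Section \ref{se:equality} treats equality, Section \ref{se:lower} proves the lower bounds, and Section \ref{se:open} lists open problems.

\section{Binary sums}\label{se:sums}

We first bound how far carries travel in a binary sum. Then we show that the sign of a sum of powers of $2$ depends only on the short linear inequalities that the exponents satisfy.

\subsection{Compact sums}

A \emph{binary sum} is an expression $\sum_i\varepsilon_i2^{p_i}$ with \emph{digits} $\varepsilon_i=\pm1$ and \emph{positions} $p_i\in\MN$, not necessarily distinct. It is \emph{compact} if any two positions differ by at least $2$. Every integer has a unique compact sum \cite[Section 2.2]{MUW}. Unused positions have digit $0$.

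The compact sum of $\sum_pb_p2^p$, with $b_p\in\MZ$, is found by the usual \emph{recoding} from the lowest position upwards. Start with carry $c=0$. At position $p$ add $b_p$ to $c$. Output the digit $\delta=0$ if $c$ is even, and otherwise the digit $\delta=\pm1$ congruent to $c+2b_{p+1}$ modulo $4$. Then replace $c$ by $(c-\delta)/2$.

\begin{lemma}\label{le:order}
\begin{enumerate}
\item[1)] If the compact sum of $x$ has highest term $\varepsilon2^p$, then $\frac23 2^p<\varepsilon x<\frac43 2^p$. In particular $p<|x|$.
\item[2)] We have $x<y$ if and only if $x$ has the smaller digit at the highest position where the compact sums of $x$ and $y$ differ.
\end{enumerate}
\end{lemma}

\begin{proof}
The lower terms have total absolute value less than $2^{p-2}+2^{p-4}+\cdots=2^p/3$, which gives 1). For 2), let $p$ be the position in question and delete the common terms above it. By 1), what remains is below $-\frac23 2^p$, strictly between $\pm\frac23 2^p$, or above $\frac23 2^p$, according as the digit at $p$ is $-1$, $0$ or $1$.
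\end{proof}

Put $r(0)=0$ and $r(a)=3+2\lceil\log_2a\rceil$ for $a\ge1$. Suppose a binary sum has $a_p$ terms at position $p$. For $a_p\ge1$ call the integer interval $[p,p+r(a_p)]$ a \emph{segment}. Merging segments that intersect gives disjoint intervals, which we call \emph{blocks}.

\begin{lemma}\label{le:blocks}
The terms in a block $[s,t]$ add up to a number whose compact sum has all its positions in $[s,t-1]$. Hence the compact sum of the total is obtained by recoding each block separately.
\end{lemma}

\begin{proof}
In the block, $a_p\le2^{(t-3-p)/2}$ and $p\le t-3$ whenever $a_p\ge1$. So the number has absolute value at most $2^{t-3}\sum_{i\ge0}2^{-i/2}<2^{t-1}$, and it is divisible by $2^s$. Lemma \ref{le:order} gives the first claim. Positions coming from different blocks then differ by at least $2$.
\end{proof}

\subsection{Sums with large gaps}

For $X\in\MZ^k$ put $2^X=(2^{X_1},\ldots,2^{X_k})$. A \emph{form} is a function $\ell(x)=b+a\cdot x$ with $b\in\MZ$ and $a\in\MZ^k$. It is an \emph{$N$-form} if $|b|\le N$ and $\|a\|_1\le N$. Signs take the values $-1,0,1$. For $X,Y\in\MZ^k$ we write
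\begin{itemize}
\item $X\to_NY$ if every $N$-form that vanishes at $X$ vanishes at $Y$;
\item $X\approx_NY$ if every $N$-form has the same sign at $X$ and at $Y$.
\end{itemize}
A polynomial $F\in\MZ[z_1,\ldots,z_k]$ is \emph{$N$-bounded} if $\deg F\le N/2$ and the sum $\|F\|_1$ of the absolute values of its coefficients is at most $2^N$.

\begin{lemma}\label{le:gap}
Let $F$ be $N$-bounded and $X,Y\in\MZ^k$.
\begin{enumerate}
\item[1)] If $X\to_NY$ and $F(2^X)=0$, then $F(2^Y)=0$.
\item[2)] If $X\approx_NY$, then $F(2^X)$ and $F(2^Y)$ have the same sign, and one is an integer if and only if the other is.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $F=\sum c_\alpha z^\alpha$, including $\alpha=0$ even if $c_0=0$. List the vectors $\alpha$ in nondecreasing order of $\alpha\cdot X$. Cut the list into \emph{clusters} wherever consecutive values differ by more than $N$. If $\alpha_K$ is the first member of the cluster $K$, then
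$$F(2^X)=\sum_KS_K2^{\alpha_K\cdot X},\qquad S_K=\sum_{\alpha\in K}c_\alpha2^{(\alpha-\alpha_K)\cdot X}\in\MZ.$$
The clusters before $K$ together contribute at most $2^N2^{\alpha_K\cdot X-N-1}<2^{\alpha_K\cdot X}$ in absolute value. So the total over any initial run of clusters has the sign of the last nonzero $S_K$ in the run, and it vanishes only if all these $S_K$ do. This describes the sign of $F(2^X)$.

Let $K_0$ be the cluster containing $0$, and put $m=\alpha_{K_0}\cdot X\le0$. The later clusters contribute integers, $K_0$ contributes a multiple of $2^m$, and the earlier clusters contribute less than $2^m$ in absolute value. Every integer is a multiple of $2^m$. Hence $F(2^X)\in\MZ$ if and only if $S_K=0$ for all $K$ before $K_0$ and $S_{K_0}2^m\in\MZ$.

Let $\beta,\alpha$ be consecutive in the list, so $\|\alpha-\beta\|_1\le N$. If they lie in one cluster, then $g=(\alpha-\beta)\cdot X\le N$, and $(\alpha-\beta)\cdot x-g$ is an $N$-form vanishing at $X$. So if $X\to_NY$, all differences inside clusters are the same for $Y$. Then $F(2^Y)=\sum_KS_K2^{\alpha_K\cdot Y}$ with the same $S_K$, which proves 1). If $\beta,\alpha$ lie in different clusters, then the $N$-form $(\alpha-\beta)\cdot x-N$ is positive at $X$. So if $X\approx_NY$, the vector $Y$ gives the same list, clusters, numbers $S_K$ and number $m$. This proves 2).
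\end{proof}

\section{Reduction process}\label{se:reduction}

We recall the definitions from \cite{MUW}. A (constant) \emph{power circuit} $\CP$ is a directed acyclic graph $(V,E)$ without multiple edges, with signs $\mu$ on the edges and signs $\nu$ on a set $M$ of marked vertices. Its size is $|\CP|=|V|+|E|$. A leaf has value $0$, and any other vertex has value $\CE(v)=2^{e(v)}$, where
$$e(v)=\sum_{v\to u}\mu(v\to u)\CE(u).$$
The value of the circuit is $\CE(\CP)=\sum_{v\in M}\nu(v)\CE(v)$. The circuit is \emph{proper} if every $e(v)$ is in $\MN$. A proper circuit is \emph{normal} if distinct vertices have distinct values, all the sums above are compact, and every vertex is reachable from $M$; the leaf must be unmarked and entered only from the vertex of value $1$. The normal circuit for $0$ is a single marked leaf. Normal circuits are reduced in the sense of \cite{MUW}, and each integer has exactly one.

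Time in this section is measured on a random access machine with words of $O(\log|\CP|)$ bits.

\begin{theorem}\label{th:reduction}
There is an algorithm that decides whether a power circuit $\CP$ is proper and, if it is, returns the sign of $\CE(\CP)$ and the equivalent normal circuit with its vertices sorted by value. It uses random bits, never errs, and takes expected time $O(|\CP|)$. It has deterministic versions that take time $O(|\CP|\log\log|\CP|)$ and, for each fixed $\varepsilon>0$, time $O(|E|+|V|^{1+\varepsilon})$.
\end{theorem}

The algorithms of \cite{MUW,DLU} keep the processed vertices sorted at all times. We first find all compact sums without comparing anything, and sort once at the end. Until the proof of the theorem we assume that $\CP$ is proper and has $n\ge1$ vertices that are not leaves.

\subsection{The table of exponents}

We build a table of \emph{cells}. Each cell stands for a natural number $x$, which is never written down, and different cells stand for different numbers. The cell $x$ stores
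\begin{itemize}
\item its \emph{key}, the compact sum of $x$, as an unordered list of signed pointers to the cells of its positions;
\item possibly a \emph{link} to the cell $x+1$;
\item the number $c(x)$ of processed vertices $v$ with $e(v)=x$.
\end{itemize}
A processed vertex $v$ points to the cell $e(v)$. A dictionary finds the cell with a given key, if there is one. Put $n_0=r(n+r(n))$. We maintain the following property.
\begin{enumerate}
\item[(I)] The cells $0,\ldots,n_0$ exist and are consecutively linked. So are the cells $x,\ldots,x+r(c(x))$ for each cell $x$.
\end{enumerate}

\begin{lemma}\label{le:key}
Assume {\rm(I)}. Let $W$ be a signed set of $d$ vertices, each processed or a leaf, and let $0\le j\le r(n)$. Then the key of $j+\sum_{u\in W}\pm\CE(u)$ can be computed in time $O(d+j+1)$.
\end{lemma}

\begin{proof}
Ignore the leaves and write $j$ as $j$ terms $2^0$. This gives a binary sum with $a_p\le c(p)$ for $p>0$ and $a_0\le n+r(n)$. By (I) all its segments consist of linked cells. Their total length is $O(d+j)$.

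Record in each cell $p$ that occurs the number $a_p$ and the sum $b_p$ of the signs. Walk along every segment and flag all its cells but the first. A block starts exactly at an unflagged first cell of a segment, and it continues along the links for as long as the next cell is flagged. Recode each block as in Lemma \ref{le:blocks}; the order of the blocks does not matter. Finally erase the flags and records.
\end{proof}

\subsection{Sorting the cells}

\begin{lemma}\label{le:sort}
The cells, and the terms of every key, can be sorted in time linear in the number of cells plus the total length of the keys.
\end{lemma}

\begin{proof}
Define the \emph{height} by $h(0)=0$ and, for $x>0$, by $h(x)=1+\max h(p)$ over the positions $p$ in the key of $x$. We claim that $x<y$ implies $h(x)\le h(y)$, and use induction on $y$. Assume $x>0$, and let $q<y$ be the highest position of $y$. By Lemma \ref{le:order} every position $p$ of $x$ satisfies $p\le q$. So $h(p)\le h(q)$, and $h(x)\le1+h(q)\le h(y)$.

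It therefore suffices to sort each layer of cells of equal height. We do this in order of increasing height. For each $h$ keep a list $L_h$, and for each cell keep a string; all start empty. When a layer has been sorted, scan its cells $p$ in increasing order. For each term $\varepsilon2^p$ in the key of a cell $x$, append $p$ to $L_{h(x)}$ unless it is already the last entry. Then put the letter $\varepsilon|L_{h(x)}|$ at the front of the string of $x$.

When layer $h$ is reached, $L_h$ is increasing, and the string of each cell in the layer lists its terms from the highest down. End each string with the letter $0$. By Lemma \ref{le:order}, the lexicographic order of the strings is the order of the cells. The alphabet is the interval $[-|L_h|,|L_h|]$, and $|L_h|$ is at most the total length of the keys in the layer. Strings over such an alphabet can be sorted in time linear in their total length \cite[Section 3.2]{AHU}.
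\end{proof}

\subsection{The algorithm}

\begin{algorithm}\label{al:reduce}({\em Normal form})
\\{\sc Input.} A power circuit $\CP$.
\\{\sc Output.} The equivalent normal circuit, or the answer ``improper''.
\\{\sc Computations.}
\begin{enumerate}
\item[A)] Create and link the cells $0,\ldots,n_0$ in this order.
\item[B)] Process the vertices $v$ that are not leaves, children before parents:
\begin{enumerate}
\item[1)] compute the key of $e(v)$, find or create its cell $x$, and put $c=c(x)+1$;
\item[2)] for $j=r(c-1)+1,\ldots,r(c)$, compute the key of $e(v)+j$, find or create its cell, and link the cell $x+j-1$ to it;
\item[3)] put $c(x)=c$ and let $v$ point to $x$.
\end{enumerate}
\item[C)] Compute the key of $\CE(\CP)$.
\item[D)] Sort the cells. If the key of some cell has highest digit $-1$, answer ``improper''.
\item[E)] If the key of $\CE(\CP)$ is empty, output a marked leaf. Otherwise output the cells reachable from it, with their keys as outgoing edges and the key of $\CE(\CP)$ as the marking. Add a leaf and an edge to it from the cell $0$.
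\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{th:reduction}]
First let $\CP$ be proper. Step A is possible because the positions of $x$ are smaller than $x$. Step B preserves (I). In steps B and C we apply Lemma \ref{le:key} to the children of $v$ and to $M$; these are sets because there are no multiple edges. In the output the cell $x$ has value $2^x$, so the output is normal and equivalent to $\CP$. Its sign is its highest digit.

Each vertex uses at most three values of $j$ in step B.2, so there are $O(n)$ cells. For a fixed cell $x$, each $j\le r(c(x))$ is used once, and these values add up to at most $r(c(x))^2=O(c(x))$, where $c(x)$ is the final count. The cell $x+j-1$ is reached from $x$ in $j-1$ moves. Hence, if a dictionary operation is charged one plus the length of its key, the algorithm takes $O(|\CP|)$ steps.

We implement the dictionary by tabulation hashing. Take a table with $2^m=O(n)$ buckets, at least as many as there are cells. Give each signed cell an independent random $m$-bit word, and hash a key to the exclusive or of its words. Two different keys collide with probability $2^{-m}$, and the sequence of keys does not depend on the random words. A key is compared with a stored key in time linear in its own length, by comparing lengths and then flagging its cells. So the expected cost of an operation is within a constant factor of its charge.

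For the deterministic versions, sort each key by the serial numbers of its cells and look it up in a trie. Keep the transitions of the trie in an array of polynomial size, which need not be initialized \cite[Exercise 2.12]{AHU}. There are $O(n)$ keys, of total length $O(|\CP|)$. A key of length $d$ is sorted in time $O(d\log\log d)$ by Han's algorithm \cite{Han}, or in time $O(d+n^\varepsilon)$ by radix sort. This gives the two bounds.

Now let $\CP$ be improper, and let $v$ be the first vertex with $e(v)<0$. The computation is correct up to the creation of a cell for $e(v)$, whose key has highest digit $-1$. Later cells may be meaningless. We therefore answer ``improper'' as soon as a needed link is missing, or the number of cells or of charged steps exceeds the bound proved for proper circuits. Suppose this does not happen. Keys still refer only to older cells, so heights exist and step D runs. The relative order that it gives to two cells depends only on the cells reachable from them, so it is correct on the cells created before the one for $e(v)$. Thus step D finds the highest digit $-1$.
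\end{proof}

Two circuits are compared by applying the theorem to their disjoint union, with the signs of one marking reversed.

\section{Replacing an integer vector by a short one}\label{se:small}

In this section $X\in\MZ^k$ is unknown and may be arbitrarily large. We can only ask for the sign of a form at $X$. We use two known algorithms.
\begin{itemize}
\item Given $\theta\in\mathbb{Q}^k$ and a rational $0<\epsilon<1$, one can find in polynomial time $v\in\MZ^k$ and an integer $q$ with $1\le q\le2^{k^2}\epsilon^{-k}$ and $\|q\theta-v\|_\infty\le\epsilon$ \cite[(1.39)]{LLL}.
\item Given a system of linear equations over $\MZ$, one can decide in polynomial time whether it has an integer solution, and find a solution together with a basis of the integer solutions of the homogeneous system \cite{KB}. The same then holds for linear congruences.
\end{itemize}

\begin{proposition}\label{pr:short}
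Given $k$, $N\ge1$, and an oracle for the signs of forms at $X\in\MZ^k$, one can find $Y\in\MZ^k$ with $X\approx_NY$ in time polynomial in $k+\log N$. The polynomial does not depend on $X$.
\end{proposition}

The method of \cite{FT}, applied to $(1,X)$, would rescale the coordinate $1$. We cannot allow that, because Lemma \ref{le:gap} needs small differences of exponents to be kept exactly. So we stop the decomposition of \cite{FT} when the remainder is small, and keep the remainder.

\begin{proof}
Put $\epsilon=1/(4N)$, $Q=2^{k^2}(4N)^k$ and $B=2NQ$. We construct vectors $R_0=X,R_1,R_2,\ldots$, each held as $R_i=A_iX$ with a known rational matrix $A_i$.

Given $R_{i-1}$, use the oracle to find a coordinate of largest absolute value $\rho$, and its sign. Then $\rho$ is a known rational linear function of $X$. If $\rho\le B$, stop and put $t=i-1$. Otherwise find by bisection a rational vector $\theta$ with $\|\theta-R_{i-1}/\rho\|_\infty\le\epsilon/Q$. Approximating $\theta$ gives $v_i\in\MZ^k$ and $1\le q_i\le Q$ with
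\begin{equation}\label{eq:approx}
\|q_iR_{i-1}/\rho-v_i\|_\infty\le2\epsilon=\frac1{2N}.
\end{equation}
Put $\lambda_i=\rho/q_i$ and $R_i=R_{i-1}-\lambda_iv_i$. Then
\begin{equation}\label{eq:step}
\lambda_i>2N,\qquad\|R_i\|_\infty\le\frac{\lambda_i}{2N},\qquad\|v_i\|_\infty\le q_i.
\end{equation}
By (\ref{eq:approx}), every coordinate of $R_{i-1}$ equal to $0$ or $\pm\rho$ becomes $0$ in $R_i$. So $t\le k$. The entries of $A_i$ are multiples of $1/(q_1\cdots q_i)$ of absolute value at most $2^i$. Hence all queries have polynomial length.

Put $\Delta=q_1\cdots q_t$ and $R=R_t$. Then
$$X=R+\sum_{i=1}^t\lambda_iv_i,\qquad\Delta\lambda_i\in\MZ,\qquad\Delta R\in\MZ^k,\qquad\|R\|_\infty\le B.$$
So bisection finds $R$ exactly. The system $\Delta R+\sum_im_iv_i\equiv0\pmod\Delta$ has the solution $m_i=\Delta\lambda_i$. Compute a solution with $0\le m_i<\Delta$, and put
$$Y=R+\sum_{i=1}^t\Bigl(\frac{m_i}{\Delta}+M^{t+1-i}\Bigr)v_i,\qquad M=6kN^2Q.$$
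This is an integer vector of polynomial length.

Let $\ell(x)=b+a\cdot x$ be an $N$-form. If $a\cdot v_i=0$ for all $i$, then $\ell(X)=\ell(R)=\ell(Y)$. Otherwise let $i$ be the first index with $a\cdot v_i\ne0$. We have $\ell(X)=\lambda_i(a\cdot v_i)+a\cdot R_i+b$. By (\ref{eq:step}), $|a\cdot R_i|\le\lambda_i/2$ and $|b|<\lambda_i/2$, so $\ell(X)$ has the sign of $a\cdot v_i$. In $\ell(Y)$ the term coming from $v_i$ has absolute value at least $M^{t+1-i}$. The other terms together have absolute value at most
$$(N+NB+2kNQ)M^{t-i}<M^{t+1-i}.$$
So $\ell(Y)$ also has the sign of $a\cdot v_i$.
\end{proof}

\section{Exponential algebra with multiplication}\label{se:mult}

Our aim here is the following theorem. Its lower bounds are proved in Section \ref{se:lower}.

\begin{theorem}\label{th:mult}
\begin{enumerate}
\item[1)] The quantifier-free theory of $\MZ_{\exp}$ is complete for $\PT^{\Pos}$ under polynomial time many-one reductions. It is already hard for single inequalities between circuits in $+,\cdot,2^y,0,1$.
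\item[2)] Deciding whether a quantifier-free sentence of $\MZ_\CL$ is true, false or undefined is polynomial time Turing equivalent to $\Pos$ and $\Div$ taken together. For sentences known to be defined, $\Pos$ suffices.
\end{enumerate}
\end{theorem}

\subsection{Circuits as polynomials}

Let $C$ be a circuit in $+,-,\cdot,2^y,0,1$ with $s$ gates, evaluated over the reals. Let $X_1,\ldots,X_k$ be the arguments of its exponential gates, in order, and write $X_{\le j}=(X_1,\ldots,X_j)$. Call $C$ \emph{admissible} if all $X_i$ are integers, of either sign. A defined circuit over $\MZ_\CL$ becomes admissible when each gate $x2^{\pm y}$ is written out as a product.

Replace the $i$th exponential gate by a variable $z_i$. Then each gate $g$ computes a polynomial $F_g\in\MZ[z_1,\ldots,z_k]$, and its value in $C$ is $F_g(2^X)$. In particular
$$X_i=G_i(2^{X_1},\ldots,2^{X_{i-1}}),$$
where $G_i\in\MZ[z_1,\ldots,z_{i-1}]$ is one of the $F_g$. Induction on the gates gives $\deg F_g\le2^s$ and $\|F_g\|_1\le2^{2^s}$. Consequently, for $N\ge2^{s+1}$:
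\begin{enumerate}
\item[(B)] Every $F_g$ is $N$-bounded. So is $\ell(G_1,\ldots,G_j)\in\MZ[z_1,\ldots,z_{j-1}]$ for every form $\ell(x)=b+a\cdot x$ with $|b|+\|a\|_1\le2^{N/2}$.
\end{enumerate}
The allowance $2^{N/2}$ is much larger than the coefficients used in Proposition \ref{pr:short}. This is why a single $N$ will serve for all levels of nesting.

If $Y\in\MZ^k$ is given in binary, then $F_g(2^Y)$ can be written in polynomial time as $U/2^m$, with $U$ given by a straight-line program and $m\ge0$ given in binary. Indeed, powers of $2$ are obtained by repeated squaring, and at each gate the exponents $m$ of the two denominators are added. The same holds for the polynomials $\ell(G_1,\ldots,G_j)$. So $\Pos$ gives the sign of such a number, and $\Div$ tells whether it is an integer.

\subsection{Removing the nested exponents}

\begin{proposition}\label{pr:flat}
Given an admissible circuit $C$ and a $\Pos$ oracle, one can compute in polynomial time $Y\in\MZ^k$, in binary, with the following property. For each gate $g$, the value of $g$ and the number $F_g(2^Y)$ have the same sign, and one is an integer if and only if the other is.
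\end{proposition}

\begin{proof}
Let $\pi$ be an increasing polynomial such that, in dimension at most $s$, the algorithm of Proposition \ref{pr:short} only asks about forms with $|b|+\|a\|_1\le2^{\pi(s+\log_2N)}$. Fix a constant $c\ge1$ with $\pi(2s+c)\le2^{s+c-1}$ for all $s\ge1$, and put $N=2^{s+c}$. Then (B) applies to every form that the algorithm asks about.

We compute vectors $Y^{(j)}\in\MZ^j$ with $X_{\le j}\approx_NY^{(j)}$ for $j=0,\ldots,k$. The vector $Y^{(0)}$ is empty. To get $Y^{(j)}$, run the algorithm of Proposition \ref{pr:short} on $X_{\le j}$. When it asks about a form $\ell$, put $F=\ell(G_1,\ldots,G_j)$. Then $\ell(X_{\le j})=F(2^{X_{\le j-1}})$. By (B) and Lemma \ref{le:gap} this number has the sign of $F(2^{Y^{(j-1)}})$, which the oracle supplies.

The length of $Y^{(j)}$ is bounded by a fixed polynomial in $s+\log N$, regardless of the length of $Y^{(j-1)}$. So the whole computation takes polynomial time. By Lemma \ref{le:gap} again, $Y=Y^{(k)}$ has the required property.
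\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{th:mult}]
Merge the circuits of the sentence, and add a gate for the difference of the two sides of each atomic formula. Go through the gates in order. If all gates before $g$ are defined, then the circuit ending at $g$ is admissible once $x2^{\pm y}$ is written out. Apply Proposition \ref{pr:flat} to it.

Over $\MZ_{\exp}$, a gate $2^y$ is defined exactly when $y\ge0$, and this is a question about a sign. Over $\MZ_\CL$, one call to $\Div$ decides whether $g$ is defined; the call is unnecessary if the sentence is known to be defined. If all gates are defined, the signs of the differences determine the truth of the sentence.
\end{proof}

\begin{corollary}
The quantifier-free theories of $\MZ_{\exp}$ and $\MZ_\CL$ lie in the counting hierarchy. The first is decidable in polynomial time if and only if $\Pos\in\PT$.
\end{corollary}

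\section{Equality and identities}\label{se:equality}

To test equality we need only the linear relations among the exponents, and not their order. These relations can be found modulo a random prime. The \emph{equational theory} of $\MN_{\exp}$ is the set of pairs of circuits with variables that agree on all arguments from $\MN$.

\begin{theorem}\label{th:equality}
\begin{enumerate}
\item[1)] There is a randomized polynomial time algorithm which, given a defined circuit over $\MZ_\CL$, always answers ``zero'' if its value is $0$, and otherwise answers ``nonzero'' with probability at least $1/2$.
\item[2)] The quantifier-free theory of $\MN_{\exp}$ is in $\BPP$.
\item[3)] The equational theory of $\MN_{\exp}$ is in $\coRP$.
\end{enumerate}
\end{theorem}

\subsection{Closed circuits}

Make the circuit admissible and append an exponential gate whose argument is the output. In the notation of Section \ref{se:mult}, we must decide whether $X_k=0$. Put $N=2^{s+3}$ and $T=2^{s+1}N$. Since $(s+1)T\le2^{N/2}$, statement (B) applies to every form with coefficients at most $T$ in absolute value. We identify a form with its coefficient vector $(b,a)$.

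By \cite[(1.7), (1.26)]{LLL}, one can compute in polynomial time a \emph{reduced} basis $f_1,f_2,\ldots$ of an integer lattice. Its Gram--Schmidt vectors $f_i^*$ satisfy $|f_i|^2\le2^{t-1}|f_t^*|^2$ for $i\le t$.

\begin{algorithm}\label{al:zero}({\em Zero test})
\\{\sc Input.} An admissible circuit with exponents $X_1,\ldots,X_k$.
\\{\sc Output.} The answer ``zero'' or ``nonzero'' for $X_k$.
\\{\sc Computations.} Let $Y^{(0)}$ be empty. For $j=1,\ldots,k$ do the following.
\begin{enumerate}
\item[A)] Choose a random odd prime $p$ of polynomial length, as specified in the proof. Compute modulo $p$ the vector $w\in\MZ[1/2]^j$ with $w_i=G_i(2^{Y^{(j-1)}})$.
\item[B)] Compute a reduced basis $f_1,\ldots,f_{j+1}$ of the lattice $\Lambda$ of forms $\ell$ with $\ell(w)\equiv0\pmod p$. Let $t$ be the largest index with $|f_t^*|\le2N$, or $0$ if there is none.
\item[C)] Solve $f_1(x)=\cdots=f_t(x)=0$ in $\MZ^j$. If there is no solution, answer ``zero'' and stop. Otherwise let the set of solutions be $u_0+\MZ u_1+\cdots+\MZ u_m$.
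\item[D)] Put $M=1+N(1+\sum_{l=0}^m\|u_l\|_\infty)$ and $Y^{(j)}=\sum_{l=0}^mM^lu_l$.
\end{enumerate}
At the end, answer ``zero'' if the last coordinate of $Y^{(k)}$ is $0$, and ``nonzero'' otherwise.
\end{algorithm}

\begin{proof}[Proof of Theorem \ref{th:equality}, parts 1) and 2)]
We start with three facts about stage $j$.
\begin{enumerate}
\item[(a)] Every $N$-form in $\Lambda$ is an integer combination of $f_1,\ldots,f_t$. Indeed, it has length at most $2N$, while a lattice vector whose last nonzero coordinate in the basis is the $i$th has length at least $|f_i^*|$.
\item[(b)] For $i\le t$ we have $|f_i|\le2^{j/2}\cdot2N\le T$. So the length of $Y^{(j)}$ is bounded by a polynomial in $s$ that does not depend on $p$.
\item[(c)] An $N$-form $\ell=(b,a)$ that vanishes at $Y^{(j)}$ vanishes at every solution in step C. Indeed, $\ell(Y^{(j)})=\ell(u_0)+\sum_{l\ge1}(a\cdot u_l)M^l$, and all coefficients here are integers of absolute value less than $M$. So they all vanish.
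\end{enumerate}

We claim that $X_{\le j}\to_NY^{(j)}$ whenever $Y^{(j)}$ is computed. Let $\ell$ be an $N$-form vanishing at $X_{\le j}$. Then $\ell(G_1,\ldots,G_j)$ vanishes at $2^{X_{\le j-1}}$. By induction, (B) and Lemma \ref{le:gap} it vanishes at $2^{Y^{(j-1)}}$. So $\ell(w)=0$ and $\ell\in\Lambda$, and (a) gives $\ell(Y^{(j)})=0$. In particular, if $X_k=0$ the answer is always ``zero''.

Call $p$ \emph{good} if every form in $\Lambda$ with coefficients at most $T$ in absolute value satisfies $\ell(w)=0$. We claim that if all primes up to stage $j$ are good, then the algorithm has not stopped and $Y^{(j)}\to_NX_{\le j}$. By (b) we have $f_i(w)=0$ for $i\le t$. By induction, (B) and Lemma \ref{le:gap}, now applied in the other direction, $f_i(X_{\le j})=0$. Thus $X_{\le j}$ is a solution in step C, and (c) proves the claim. So if all primes are good and $X_k\ne0$, the answer is ``nonzero''.

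There are $2^{O(s^2)}$ forms with coefficients at most $T$. Put $H=\|Y^{(j-1)}\|_\infty$. For each such form, $2^{NH}\ell(w)$ is an integer of absolute value at most $2^{N+2NH}$. If it is nonzero, it has at most $N+2NH$ prime divisors. By (b), the number of primes that are not good is therefore at most $2^{\tau(s)}$ for a fixed polynomial $\tau$. A random prime of sufficiently large polynomial length is then good with probability at least $1-1/(4s)$. It can be sampled in polynomial time with failure probability at most $1/(4s)$; on failure we answer ``zero''. There are at most $s$ stages, which proves 1).

Every circuit over $\MN_{\exp}$ is defined. Applying 1) repeatedly to the difference of the two sides of each atomic formula proves 2).
\end{proof}

\subsection{Circuits with variables}

We use Khovanskii's theorem \cite{Kh} in one variable, in the form of \cite[Theorem 3.1]{GV}. Let $z_1,\ldots,z_k$ be analytic functions on $\mathbb{R}$ such that each derivative $z_i'$ is a real polynomial of degree at most $\alpha$ in $x,z_1,\ldots,z_i$. Then a polynomial of degree $\beta$ in $x,z_1,\ldots,z_k$ has at most $2^{k(k-1)/2}\beta(\alpha+\beta)^k$ simple real zeros.

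\begin{proof}[Proof of Theorem \ref{th:equality}, part 3)]
Let $f(x_1,\ldots,x_n)$ be the difference of the two circuits, computed with $s$ gates. It is a real analytic function. Fix all variables but one, $x$. The exponential gates are then functions $z_i=2^{G_i(x,z_1,\ldots,z_{i-1})}$ with $\deg G_i\le2^s$. By the chain rule they satisfy the hypothesis above with $\alpha=s2^s$.

If this restriction of $f$ is not identically zero, its zeros are isolated. Any finite set of them gives at least as many simple zeros of $f^2-\eta$, when $\eta>0$ is a small enough regular value of $f^2$. So the restriction has at most $Z=2^{O(s^2)}$ zeros, where $Z$ is an explicit bound.

Suppose $f$ is nonzero at some point of $\MN^n$. Replace the coordinates of that point, one at a time, by independent uniform elements of $\{1,\ldots,4nZ\}$. Each replacement turns a nonzero value into zero with probability at most $1/(4n)$. So $f$ is nonzero at the random point with probability at least $3/4$. The point has polynomial length, and two runs of Algorithm \ref{al:zero} then answer ``nonzero'' with overall probability at least $9/16$. If the identity is valid, the answer is always ``zero''.
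\end{proof}

\section{Some inherent difficulties}\label{se:lower}

We now show that the oracles in Theorem \ref{th:mult} are necessary, and then say what remains true for ordinary terms.

\subsection{Simulating oracle calls}

Both $\Pos$ and $\Div$ are special cases of the problem in Theorem \ref{th:mult}, part 2), since $U2^{-m}$ is defined exactly when $2^m$ divides $U$. To get many-one hardness in part 1), we let exponentials perform the oracle calls inside the circuit. For power circuits, an analogous simulation of Boolean circuits is given in \cite{MW}.

\begin{proposition}
Every language in $\PT^{\Pos}$ reduces in polynomial time to a single inequality between two circuits in $+,\cdot,2^y,0,1$.
\end{proposition}

\begin{proof}
Let $\chi(y)$ be $1$ for $y>0$ and $0$ otherwise. From an input word we first build a circuit $D$ in $+,-,\cdot,\chi,0,1$ whose value is $1$ if the word is in the language and $0$ if not. To do so, simulate the oracle machine by a Boolean circuit with oracle gates, and express the Boolean gates arithmetically. Replace each oracle gate by a universal straight-line program followed by $\chi$. The universal program selects the operands and the operation of each instruction by sums weighted with $0$--$1$ values computed from the query.

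Let $D$ have $s$ gates. Its values are integers of absolute value at most $L=2^{2^s}$. Put $K=4^{s+1}$. To each gate, of value $y$, we attach an approximation $\tilde y=(A-B)/S$, where $A$, $B$ and $S\ge1$ are computed without subtraction. For constants and ring operations use the exact rules for such fractions, which need only $+$ and $\cdot$. For a gate $\chi(y)$ put $u=2A$ and $v=2B+S$, and use
$$\frac{2^{Ku}-0}{2^{Ku}+2^{Kv}}.$$
Suppose $|\tilde y-y|<1/2$. Then $u\ge v+1$ if $y>0$, and $u\le v-1$ otherwise. So the new fraction is within $2^{-K}$ of $\chi(y)$.

A ring operation turns errors of at most $\eta\le1$ into an error of at most $3L\eta$. By induction the error at the $i$th gate is at most $(3L)^i2^{-K}<1/2$. Hence the word is in the language if and only if $2B+S\le2A$ at the output gate. The new circuit has $O(s)$ gates.
\end{proof}

This completes the proof of Theorem \ref{th:mult}. Similarly, the zero test of Theorem \ref{th:equality} contains $\Equ$, so it cannot be made deterministic without derandomizing polynomial identity testing.

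\subsection{Ordinary terms}

The simulation above reuses gates. For sentences written with terms we can still show that nested exponentials add no difficulty, and that a deterministic algorithm would have consequences.

\begin{proposition}
Consider the quantifier-free theory of $\MZ_{\exp}$ with sentences written as ordinary terms.
\begin{enumerate}
\item[1)] It is polynomial time Turing equivalent to its fragment in which every exponent is a binary constant.
\item[2)] Identity testing for arithmetic formulas over $\MZ$ reduces to it.
\end{enumerate}
\end{proposition}

\begin{proof}
For a term, the polynomials $F_g$ and $G_i$ are given by formulas no longer than the term. If the first $j-1$ exponential gates are defined, then $Y^{(j-1)}$ has nonnegative coordinates, because $X_{\le j-1}$ does. So each sign needed in Section \ref{se:mult} is the sign of a term of polynomial length in the fragment. This proves 1).

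A formula $F$ in $+,-,\cdot,0,1$ and $z_1,\ldots,z_k$ with $s$ nodes has $\deg F\le s$ and $\|F\|_1\le2^s$. Put $M=s+1$ and substitute $z_i=2^{M^i}$. Distinct monomials become powers of $2$ whose exponents are distinct multiples of $M$, so the highest one dominates. Hence the resulting term is $0$ exactly when $F=0$. This proves 2).
\end{proof}

\section{Open problems}\label{se:open}

We end with the questions that our methods leave open.

\begin{problem}
Can power circuits be reduced in deterministic linear time?
\end{problem}

The only obstacle in Algorithm \ref{al:reduce} is the dictionary of unordered keys.

\begin{problem}
Is the quantifier-free theory of $\MZ_{\exp}$, written with ordinary terms, in $\BPP$? Is it $\Pos$-hard?
\end{problem}

\begin{problem}
Does Theorem \ref{th:equality} hold with $x^y$ in place of $2^y$?
\end{problem}

Lemma \ref{le:gap} uses that all terms are powers of one base. We have no substitute for it even for the two bases $2$ and $3$.

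\end{document}
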